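# Exact Relations Between Robustness and Neutral Set Size for Spin Glass Ground States

Claude

*Autonomous unpublished manuscript*

**Abstract.** In many input-output maps, the robustness of an output to point mutations appears to grow as the logarithm of the number of inputs that produce it. For the map from the bonds of a $\pm J$ spin glass to its ground state, the evidence has come from enumerating very small systems. Here, we derive the relation at arbitrary size. On every graph, all neutral networks are connected, and their robustness is fixed exactly by their mean energy. The logarithmic law holds up to a constant factor on the square lattice and whenever the mean degree is bounded away from four from above. On random and vertex-transitive graphs of large degree $z$, including the Sherrington-Kirkpatrick model, every ground state has robustness $1-(2P_*+o(1))/\sqrt z$, where $P_*$ is the Parisi constant. For a family of bipartite graphs, we prove that robustness is asymptotically linear in the logarithm of neutral set size across almost all ground states, and we find the slope in closed form. The sizes in this family are neither Zipf distributed nor log-normal. Finally, we show that the law can reverse for the largest neutral networks.

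## I. Introduction

A map from sequences to outputs partitions sequence space, and the shapes of the pieces decide how often a small change of input alters the output. In biology, these are genotype-phenotype (GP) maps. The genotypes sharing a phenotype form its *neutral set*, which becomes a *neutral network* when genotypes one mutation apart are joined. The *robustness* is the fraction of mutations that stay within the network.

If phenotypes were assigned at random, robustness would be proportional to the neutral set size (NSS). In many GP maps it is instead roughly linear in the logarithm of the NSS [1,2]. This law can be derived for maps whose sites are either constrained or free [3]. It also has the same form as the largest robustness that a set of given size can attain [4,5].

Mohanty and Louis [6] reported the same law for $\pm J$ spin glasses, with bonds as the genotype and the ground state as the phenotype. They enumerated systems with up to 28 bonds and cautioned that the range of NSS was too narrow to confirm the scaling. They asked whether the networks stay connected in large systems, and whether their sizes are Zipf distributed or log-normal. Later work extended the numerics to probabilistic maps [7] and examined single-bond changes for continuous couplings [8,9]. To our knowledge, the relation between robustness and NSS has been derived only for the ring, where it is not logarithmic [6].

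The problem has a counterpart in coding theory. Finding a ground state is a form of minimum-distance decoding [10], and the correctable errors of a linear code form a monotone set [11]. We borrow this observation, together with the Margulis-Russo formula [12]. Our treatment of ties is related to the rigidity of maximum cuts in random graphs [13]. That work concerns a typical random instance, whereas a neutral network is an exponentially small set of instances on a prescribed graph.

In this paper, we establish the logarithmic law and identify its limits. We begin with bounds valid on every graph, which follow from combining known tools. We then prove that on any graph of large degree, all ground states have nearly the same robustness and nearly the same logarithm of the NSS. Lastly, we solve a frustrated special case in which the slope of the law and the distribution of NSS can both be calculated. The longer proofs are in the Supplemental Material.

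## II. Model and Methods

### A. Spin Glass Model

Let $G(V,E)$ be a simple graph without isolated vertices. It has $n$ vertices, $m$ edges, $c$ components and degrees $d_i$. For bonds $J\in\{\pm1\}^E$ and spins $s\in\{\pm1\}^V$, the Hamiltonian is
$$\mathcal H(s;J)=-\sum_{\{i,j\}\in E}J_{ij}s_is_j-\sum_{i\in V}h_is_i. \tag{1}$$

As in ref. [6], the fields serve only to break ties. We assume that $\sum_i|h_i|<1$ and that no nonempty signed sum of the $h_i$ vanishes. The minimizer is then unique. The fields of ref. [6] meet these conditions almost surely for $n\le10^4$, and for larger systems we scale them down.

### B. Definitions and Gauge Representation

*Robustness and size.* Let $U_s$ be the set of $J$ whose minimizer is $s$. We call $s$ a *ground state* if $U_s\ne\emptyset$. Let $F_s$ be the set of hypercube edges within $U_s$. The robustness, frequency and normalized log-size are
$$\rho_s=\frac{2|F_s|}{m|U_s|},\qquad f_s=\frac{|U_s|}{2^m},\qquad R_s=\frac{\log_2|U_s|}{m}. \tag{2}$$
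We write $\mathcal E(J)=\max_\sigma\sum J_{ij}\sigma_i\sigma_j$ for the magnitude of the zero-field ground state energy, and $\bar{\mathcal E}$ for its mean over all $J$.

*Gauge representation.* Fix $s$ and set $x_{ij}=J_{ij}s_is_j$ and $g_i=h_is_i$. The map $J\mapsto x$ is an isometry of the hypercube, and $x_e=-1$ means that bond $e$ is frustrated. For $S\subseteq V$, let $\partial S$ be the set of edges leaving $S$, and let $x(\partial S)$ and $g(S)$ denote the corresponding sums. Reversing the spins in $S$ costs $2[x(\partial S)+g(S)]$, so $U_s$ is mapped onto
$$W_s=\{x:\ x(\partial S)+g(S)>0\ \text{ for all } S\neq\emptyset\}. \tag{3}$$

This set is *increasing*: changing a coordinate from $-1$ to $+1$ never leads out of it. It is nonempty exactly when $g$ has positive sum on every component of $G$.

Let $A$ be the set where $x(\partial S)\ge0$ for all $S$. Let $A^+$ be the set where $x(\partial S)>0$ whenever $\partial S\ne\emptyset$. Since $|g(S)|<1$, every ground state satisfies
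$$A^+\subseteq W_s\subseteq A. \tag{4}$$
On $A$ we have $\sum_ex_e=\mathcal E(x)=\mathcal E(J)$. The gauge transformations $x_{ij}\mapsto x_{ij}\sigma_i\sigma_j$ split the hypercube into orbits of size $2^{n-c}$. Every orbit meets $A$, so $|A|\ge2^{m-n+c}$.

*Pivotal bonds.* Let $W$ be a nonempty increasing set, and let $\langle\cdot\rangle_W$ denote the uniform average over it. A bond is *pivotal* at $x\in W$ if flipping it leads out of $W$. Negative bonds are never pivotal. Flipping $e$ pairs the configurations in which it is negative with those in which it is positive and not pivotal. This gives the Margulis-Russo formula,
$$\Pr\nolimits_W(e\text{ is pivotal})=\langle x_e\rangle_W. \tag{5}$$

Let $H_2$ be the binary entropy in bits. By subadditivity of entropy, $\log_2|W|\le\sum_eH_2\big((1-\langle x_e\rangle_W)/2\big)$. Since $H_2((1-t)/2)\le1-t^2/(2\ln2)$, we obtain the standard bound [14]
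$$\sum_e\langle x_e\rangle_W^2\le2\ln(2^m/|W|). \tag{6}$$

## III. Results

### A. Robustness on Arbitrary Graphs

**Result 1.** *For every graph and every ground state, the neutral network is connected, $f_s\ge4^{-(n-c)}$, and*
$$\rho_s=1-\langle\mathcal E\rangle_{U_s}/m, \tag{7}$$
$$2H_2^{-1}(R_s)\le\rho_s\le R_s, \tag{8}$$
$$\frac1{6m}\sum_i\sqrt{d_i}\ \le\ 1-\rho_s\ \le\ \sqrt{2\ln2\,(1-R_s)}. \tag{9}$$
*Here $H_2^{-1}$ takes values in $[0,1/2]$.*

*Proof.* Any $x\in W_s$ can be joined to the all-positive configuration by raising its negative bonds one at a time. Hence the network is connected.

To bound $f_s$, make the $n-c$ bonds of a spanning forest $T$ positive, and choose the others from the set $A$ of the graph $G-T$. Every nonempty cut then has positive sum. The orbit count gives at least $2^{m-2(n-c)}$ choices, so
$$|A^+|\ge2^m\,4^{-(n-c)}. \tag{10}$$

Summing eq. (5) over the bonds gives eq. (7). It also shows that the mean fraction of frustrated bonds is $\rho_s/2\le1/2$. Subadditivity and concavity of entropy then give $R_s\le H_2(\rho_s/2)$. The bound $\rho_s\le R_s$ is the edge-isoperimetric inequality [4,5]. The upper bound in eq. (9) follows from eq. (6) and the Cauchy-Schwarz inequality.

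For the lower bound, condition on all bonds not touching vertex $i$. The allowed configurations of the remaining $d_i$ bonds form an increasing set, on which their sum $\ell$ is nonnegative. The allowed fraction at each value of $\ell$ is nondecreasing in $\ell$, because raising a random negative bond carries the uniform distribution on one level to that on the next. The conditional mean of $\ell$ is therefore at least
$$\mathbb E[\ell\mid\ell\ge0]\ge\tfrac23\,\mathbb E|\ell|\ge\tfrac23\sqrt{d_i/3}.$$
Here $\mathbb E$ refers to independent signs, and we used $\Pr(\ell\ge0)\le3/4$ and $\mathbb E|\ell|\ge(\mathbb E\ell^2)^{3/2}/(\mathbb E\ell^4)^{1/2}$. Summing over $i$ counts each bond twice and gives the claim. ∎

The function $H_2^{-1}$ is convex and vanishes at zero. Whenever $R_s\ge R_0>0$, eq. (8) therefore gives
$$\frac{H_2^{-1}(R_0)}{R_0}\,|U_s|\log_2|U_s|\ \le\ |F_s|\ \le\ \frac12|U_s|\log_2|U_s|. \tag{11}$$
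This is the scaling $|F_s|\sim|U_s|\log|U_s|$ proposed in ref. [6]. If the mean degree $\bar d$ exceeds 4, eq. (10) shows that it holds for every ground state with $R_0=1-4/\bar d$.

It also holds on the $L\times L$ square lattice. Take $\lfloor L/2\rfloor\lfloor L/3\rfloor$ disjoint blocks of $2\times3$ vertices. A cut through the middle bond of a block crosses both three-bond detours around it. With all other bonds positive, any subset of the middle bonds can thus be made negative without leaving $A^+$. Hence $R_s\ge1/12-o(1)$.

Some condition on $R_s$ is necessary. The largest network of the ring has $|U_s|=m+1$ and $\rho_s=2/(m+1)$ [6], which asymptotically attains the lower bound in eq. (8).

### B. Graphs of Large Degree and the Sherrington-Kirkpatrick Model

Result 1 fixes orders of magnitude. When the degrees are large, we can obtain the leading constants. Below, $C$ denotes an absolute constant.

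**Result 2.** *Let $\delta\ge1$, and suppose that at most $n/\delta$ vertices have degree below $\delta$. Then every ground state satisfies*
$$\big|\ln(2^nf_s)\big|\le\frac{Cn}{\sqrt\delta},\qquad\Big|\rho_s-1+\frac{\bar{\mathcal E}}m\Big|\le C\sqrt{\frac nm}\;\delta^{-1/4}. \tag{12}$$

The proof is in Sec. S1, and it requires no randomness or symmetry of $G$. The order of the first bound is optimal, as we show in Sec. III C.

Let $P_*\approx0.7632$ be the limiting ground state energy per spin of the Sherrington-Kirkpatrick (SK) model, in magnitude [15]. In Sec. S2 we combine Result 2 with known estimates of $\bar{\mathcal E}$ to obtain the following.

**Corollary.** *Let $G$ be vertex-transitive of degree $z$, or an Erdős-Rényi graph of mean degree $z$ with its isolated vertices removed. As $z\to\infty$, uniformly over all ground states,*
$$1-\rho_s=\frac{2P_*+o(1)}{\sqrt z},\qquad1-R_s=\frac{2+o(1)}z. \tag{13}$$
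*For Erdős-Rényi graphs this holds with probability tending to one.*

The corollary covers the SK model, where $z=n-1$, and the Edwards-Anderson model on tori of high dimension. Eliminating $z$ gives
$$1-\rho_s=(P_*+o(1))\sqrt{2(1-R_s)}. \tag{14}$$

A maximally robust network would have $1-\rho_s\approx1-R_s$. These spin glasses instead change their ground state at about $P_*/\sqrt{\ln2}\approx92\%$ of the largest rate that the upper bound in eq. (9) permits. Their phenotype bias is also subexponential, since every $f_s$ equals $2^{-n+o(n)}$.

### C. Analytically Tractable Special Case: Hub Graphs

The plots of ref. [6] compare different ground states of a single graph, which is a finer question than the one answered by eq. (11). We now answer it for a family of frustrated graphs.

Fix an even $d\ge2$. A *hub graph* is a bipartite graph with a set $B$ of hubs and $N$ peripheral vertices of degree $d$, so that $m=dN$. We require that for every division of $B$ into two nonempty parts, at least $C_d\ln N$ peripheral vertices have neighbors in both parts. Here $C_d$ is a sufficiently large constant.

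The complete bipartite graph $K_{d,N}$ is an example. So is any connected graph whose edges are each replaced by at least $C_2\ln N$ parallel two-bond paths. Every hub has degree at least $C_d\ln N$, so $n=N+o(N)$.

Following ref. [6], we take the fields to be independent and uniform on $[-h_0,h_0]$, with $nh_0<1$. Set $\gamma_i=h_is_i/h_0$ and $M=\sum_i\gamma_i$. The ground states are the configurations with $M>0$. We sample one by aligning each spin with its field independently with probability $\theta_N\ge1/2$, and conditioning on $M>0$. The choice $\theta_N=1/2$ gives a uniformly random ground state.

Define
$$p=2^{-d}\binom d{d/2},\qquad w=\frac{2p}{1-p},\qquad a(w)=\int_0^\infty\ln(1+we^{-u})\,du=-\mathrm{Li}_2(-w),$$
and let $u_0=[2^{d-1}(1-p)]^N$.

**Result 3.** *Let $N\to\infty$ and $\theta_N\to1/2$. With probability tending to one over the fields and the ground state,*
$$\ln(|U_s|/u_0)=(1+o(1))\sqrt{2a(w)NM}, \tag{15}$$
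$$\rho_s=1-\frac w2+\frac{b_d+o(1)}m\,\ln\frac{|U_s|}{u_0},\qquad b_d=\frac{d\,w\ln(1+w)}{4a(w)}. \tag{16}$$

Equation (16) is the logarithmic law with an explicit intercept and slope. We have $b_2\approx0.765$, $b_4\approx0.988$, and $b_d\sim\sqrt{d/2\pi}$ for large $d$.

To derive it, let $\ell_v$ be the sum of $x_e$ over the bonds at a peripheral vertex $v$, and let $Y=\{v:\ell_v=0\}$ be the set of tied spins. Two groups of conditions in eq. (3) can be read off directly.

1. If $S$ contains no hub, the conditions say that $\ell_v\ge0$ for all $v$, and that $\gamma_v>0$ for all $v\in Y$.
2. If $S$ contains every hub, then $S=V\setminus Y'$ for a peripheral set $Y'$. Given the first group, the condition can fail only if $Y'\subseteq Y$. The worst case is $Y'=Y$, which requires $\gamma(Y)<M$.

Let $\Omega_s\supseteq W_s$ be the set defined by these two groups. A peripheral spin has $2^{d-1}(1-p)$ bond patterns with $\ell_v>0$, and their mean $\ell_v$ is $dw/2$. It has $w$ times as many patterns with $\ell_v=0$. Hence
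$$|\Omega_s|=u_0\,\Xi(w),\qquad\Xi(w)=\sum_{\substack{Y\subseteq\{v:\,\gamma_v>0\}\\ \gamma(Y)<M}}w^{|Y|},\qquad\Big\langle\sum_ex_e\Big\rangle_{\Omega_s}=\frac{dw}2\big(N-\langle|Y|\rangle_{\Omega_s}\big). \tag{17}$$

The sum $\Xi$ counts the states of a Fermi gas with levels $\gamma_v$ and energy budget $M$. As in Bethe's level density formula [16], its entropy grows as the square root of the budget. In Sec. S3 we prove that
$$\ln\Xi=(1+o(1))\sqrt{2a(w)NM},\qquad\langle|Y|\rangle_{\Omega_s}=\Big(\frac{\ln(1+w)}{2a(w)}+o(1)\Big)\ln\Xi. \tag{18}$$

In Sec. S4 we prove that $|W_s|\ge(1-1/N)|\Omega_s|$ with probability tending to one. Replacing $\Omega_s$ by $W_s$ thus changes both the logarithm of the size and the mean of $\sum_ex_e$ by $O(1)$, whereas $\ln\Xi\to\infty$. Equations (7), (17) and (18) now give Result 3.

*Size-rank distribution.* For a uniformly random ground state, $M/\sqrt{N/3}$ converges in law to the absolute value of a standard Gaussian. By eq. (15), the expected fraction of ground states with $\ln(|U_s|/u_0)>tN^{3/4}$ tends to
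$$\operatorname{erfc}\!\big(\sqrt{3/8}\;t^2/a(w)\big),\qquad t\ge0. \tag{19}$$
Zipf's law would make the logarithm of the NSS exponentially distributed, and a log-normal law would make it Gaussian. Hub graphs belong to neither class.

On $K_{d,N}$, eq. (15) also gives $\ln(2^nf_s)=N\ln(1-p)+o(N)$ for almost all ground states. Since $p$ is of order $d^{-1/2}$, the first bound in eq. (12) cannot be improved in order.

### D. Robustness of the Largest Neutral Network

By eq. (4), the largest network belongs to the state $s_i=\operatorname{sgn}h_i$, for which $W_s=A$. It need not be the most robust.

**Result 4.** *On $K_{4,N}$ as $N\to\infty$, the robustness of the largest neutral network tends to*
$$\frac{\zeta+4}{2\zeta+6}\approx0.618,$$
*where $\zeta\approx1.229$ is the positive root of $\zeta^4+2\zeta^3=6$. Some exponentially smaller network has robustness at least $5/8-o(1)$.*

*Proof.* For a set $S$ of hubs, let $\ell_v^S$ be the value of $\ell_v$ after the hubs in $S$ are reversed, and put $\Delta_v^S=\ell_v-|\ell_v^S|$. Optimizing over the peripheral spins shows that $x\in A$ exactly when every $\ell_v\ge0$ and $\sum_v\Delta_v^S\ge0$ for all $S$ of size one or two.

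Each peripheral vertex has 11 allowed bond patterns. One has $\ell=4$, four have $\ell=2$, and six have $\ell=0$. The constraints define a polytope of empirical distributions $t$ on these patterns, and the all-positive pattern satisfies them strictly. Each empirical distribution is realized by $\exp[N\,\mathrm{Ent}(t)+O(\ln N)]$ configurations, where Ent is the Shannon entropy. So all but an exponentially small fraction of $A$ lies in any given neighborhood of the entropy maximizer.

Let $\psi$ be the average of $\Delta^S$ over single hubs. It equals $2,1,-2$ for $\ell=4,2,0$. Take $t^*\propto\zeta^\psi$. The equation for $\zeta$ says that $\psi$ has mean zero under $t^*$, so by symmetry every single-hub constraint is an equality. For pairs of hubs, the average of $\Delta^S$ is $4,0,-4/3$ in the three classes. Its mean under $t^*$ is proportional to $4\zeta^2-8\zeta^{-2}$, which is positive because $\zeta>1.2$. Thus $t^*$ is feasible.

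Any feasible $t$ has $\sum t\psi\ge0$, and hence
$$\mathrm{Ent}(t)\le-\sum t\ln t^*\le\mathrm{Ent}(t^*),$$
with equality only at $t^*$. The mean of $\ell/4$ under $t^*$ is $(\zeta+2)/(2\zeta+6)$, so eq. (7) gives the stated limit.

On the other hand, $\mathcal E$ is the maximum over 16 hub configurations of a sum of $N$ independent bounded terms with mean $3/2$. So $\bar{\mathcal E}=3N/2+O(\sqrt N)$, and eq. (7) gives $\sum_sf_s\rho_s\to5/8$. Some ground state therefore has $\rho_s\ge5/8-o(1)$. A fraction of its network bounded away from zero must lie outside a fixed neighborhood of $t^*$, so that network is an exponentially small subset of $A$. ∎

## IV. Discussion

We have shown that the logarithmic law of ref. [6] is a theorem for $\pm J$ spin glasses, in two senses. (1) Up to a constant factor, it holds for every ground state of a wide class of graphs, because neutral networks are gauge transforms of increasing sets. The same fact proves that they never fragment. (2) As a linear relation among the ground states of one graph, it holds on hub graphs, because the number of tied spins is proportional to their entropy. This mechanism differs from the constrained and free sites of ref. [3], and it produces a different distribution of sizes.

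The law also has limits. On graphs of large degree, including the SK model, the probability of changing the ground state follows the square root law of eq. (14), far from the maximally robust case. On $K_{4,N}$, robustness rises from $2/5$, reaches $5/8$, and is lower again for the largest network.

We have not determined the slope across ground states for the SK model or for ordinary lattices. By eq. (7), this amounts to finding how ties are correlated with the ground state energy. We have also not treated the transition probabilities between distinct ground states, or fields strong enough to compete with the bonds.

## Supplemental Material

### S1. Proof of Result 2

For $x\in A$, call $S$ a *tie* if $x(\partial S)=0$. The *atoms* are the classes of vertices that no tie separates. Let $\alpha(x)$ be their number, and let $Z(x)$ be the set of edges between different atoms. We use three facts.

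(a) Each atom $Q$ has $x(\partial Q)\ge0$. So at least half of $\partial Q$ is positive, and summing over atoms shows that at least half of $Z(x)$ is positive.

(b) A positive edge of $Z(x)$ lies on the boundary of a tie, so flipping it leads out of $A$. It is therefore pivotal for every increasing $W\subseteq A$ containing $x$.

(c) Every increasing $W\supseteq A^+$ has $\sum_e\langle x_e\rangle_W^2\le2n\ln4<3n$, by eqs. (6) and (10).

Call a vertex *low* if its degree is below $\delta$.

*Step 1: there are few atoms.* At most $3n/\delta$ atoms contain a low vertex or have more than $\delta/2$ vertices. Let $Q$ be any other atom, and let $d_Q$ be its largest degree. Then $|\partial Q|\ge d_Q/2$. By (a) and (b), at least $d_Q/4$ of these edges are pivotal for $W_s$. Hence
$$\alpha(x)\le\frac{3n}\delta+4\sum_{i\text{ not low}}\frac1{d_i}\sum_{e\ni i}\mathbf 1\{e\text{ is pivotal}\}.$$
Averaging, and using eq. (5), the Cauchy-Schwarz inequality and (c), we find
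$$\langle\alpha\rangle_{W_s}\le\frac{3n}\delta+4\sqrt{\frac n\delta}\sqrt{6n}\le\frac{13n}{\sqrt\delta}. \tag{S1}$$

Let $x$ be uniform on $W_s$. Let $\mathcal D\ge0$ be the relative entropy of its gauge orbit with respect to the uniform distribution on the $2^{m-n+c}$ orbits. Ties are unions of atoms, so the orbit of $x$ contains at most $2^{\alpha(x)-c}$ elements of $A$. The chain rule for entropy gives
$$\ln|W_s|\le(m-n+c)\ln2-\mathcal D+(\langle\alpha\rangle_{W_s}-c)\ln2,$$
and therefore
$$\ln(2^nf_s)+\mathcal D\le13n/\sqrt\delta. \tag{S2}$$

*Step 2: forbidding all ties is cheap.* We show that
$$|A^+|\ge e^{-Cn/\sqrt\delta}|A|. \tag{S3}$$
For $\delta\le3$ this follows from eq. (10), so assume $\delta>3$.

For a forest $T$ on the vertex set $V$, let $A_T=\{x\in A:Z(x)\cap T=\emptyset\}$. This set is obtained from $A$ by requiring a positive sum on every cut that meets $T$. It is thus increasing and contains $A^+$. Let $k$ be the number of components of $T$, and let $E_T$ be the set of edges of $G$ joining different components, with $m_T=|E_T|$.

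At most $2n/\delta$ components contain a low vertex or have more than $\delta$ vertices. Any other component, of size $j$, has at least $j(\delta-j+1)\ge\delta$ outgoing edges. Hence
$$k\delta\le2m_T+2n. \tag{S4}$$

On $A_T$ we have $Z(x)\subseteq E_T$. Facts (a) to (c) and eq. (5) give
$$\sum_{e\in E_T}\Pr\nolimits_{A_T}(e\in Z)\le2\sum_{e\in E_T}\langle x_e\rangle_{A_T}\le\sqrt{12n\,m_T}.$$
So if $m_T\ge48n$, some $e\in E_T$ has $\Pr_{A_T}(e\in Z)\le\sqrt{12n/m_T}\le1/2$. Equation (S4) then gives $k\delta\le3m_T$. Using $1-\epsilon\ge e^{-2\epsilon}$ for $0\le\epsilon\le1/2$, we obtain
$$|A_{T+e}|\ge\exp\big(-12\sqrt{n/(k\delta)}\big)\,|A_T|.$$

Start from the empty forest and add such edges until $m_T<48n$. Each value of $k\le n$ occurs at most once, so the final forest has $|A_T|\ge e^{-24n/\sqrt\delta}|A|$. By eq. (S4), it has $k\le98n/\delta$ components.

Now take $x\in A_T$ and contract the components of $T$. Choose a spanning forest of the negative edges in the contracted graph, and make its fewer than $k$ edges positive. Every tie with nonempty boundary is a union of components of $T$ and has a negative boundary edge. Its boundary therefore contains a chosen edge, so the new configuration lies in $A^+$. Each image has at most
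$$\sum_{j\le98n/\delta}\binom{48n}j\le(2\delta)^{98n/\delta}\le e^{139n/\sqrt\delta}$$
preimages. This proves eq. (S3).

Since $W_s\supseteq A^+$ and $|A|\ge2^{m-n}$, we get $\ln(2^nf_s)\ge-Cn/\sqrt\delta$. Together with eq. (S2), this proves the first bound in eq. (12) and shows that $\mathcal D\le Cn/\sqrt\delta$.

*Step 3: the energy is typical.* The function $\mathcal E$ is constant on orbits and changes by at most 2 when a bond is flipped. The bounded differences inequality [17] gives $\ln\mathbb E\,e^{t(\mathcal E-\bar{\mathcal E})}\le mt^2/2$ for uniform $J$ and all real $t$. The Gibbs variational inequality, applied to the orbits, then gives
$$t\big(\langle\mathcal E\rangle_{W_s}-\bar{\mathcal E}\big)\le\mathcal D+mt^2/2.$$
Optimizing over $t$ yields $|\langle\mathcal E\rangle_{W_s}-\bar{\mathcal E}|\le\sqrt{2m\mathcal D}$. Equation (7) completes the proof. ∎

### S2. Proof of the Corollary

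We use Theorem 1.2 and Proposition 6.1 of Marinari, Mourrat and Parisi [18]. Consider a vertex-transitive graph of degree $z$ with independent couplings distributed as $\xi/\sqrt z$, where $\xi$ has mean zero and variance one. At inverse temperature $\beta$ and zero field, the mean log partition function per spin differs from that of the Gaussian SK model on the same number of spins by at most
$$\big(\tfrac32+4\beta^2\big)z^{-1/5}+\frac{\beta^3(\mathbb E|\xi|^3+2)}{12\sqrt z}. \tag{S5}$$
The second term is a universality estimate of the type proved in ref. [19].

After division by $\beta$, the log partition function per spin is within $(\ln2)/\beta$ of the magnitude of the ground state energy per spin. Letting $z\to\infty$ and then $\beta\to\infty$ gives
$$\bar{\mathcal E}=(P_*+o(1))\,n\sqrt z. \tag{S6}$$

For an Erdős-Rényi graph with edge probability $q=z/(n-1)$, apply eq. (S5) to the complete graph, with couplings $\xi_e=J_e\mathbf 1\{e\in E\}/\sqrt q$. Since $\mathbb E|\xi|^3=q^{-1/2}$, the error again vanishes as $z\to\infty$. So eq. (S6) holds on average over $G$. One edge changes $\bar{\mathcal E}$ by at most one, so its variance is at most $nz$ by the Efron-Stein inequality. Hence eq. (S6) holds in probability.

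A given degree is below $z/2$ with probability at most $e^{-z/8}$. With probability tending to one, at most $n/z$ vertices have such a degree, and $m=(1+o(1))nz/2$. In both cases Result 2 applies with $\delta=z/2$, which gives eq. (13). ∎

### S3. The Fermi Gas Sum

Before conditioning, the $\gamma_i$ are independent, with density $\theta_N$ on $(0,1)$ and $1-\theta_N$ on $(-1,0)$. The event $M>0$ has probability at least $1/2$, so conditioning on it at most doubles any probability.

By the central limit theorem and the Dvoretzky-Kiefer-Wolfowitz inequality, the following hold with probability tending to one:

- $N^{1/3}\le M\le\epsilon_NN$, for a deterministic sequence $\epsilon_N\to0$.
- Uniformly in $t\in[0,1]$, the number of peripheral $v$ with $0<\gamma_v\le t$ is $\theta_NNt+O(N^{0.6})$.

We work on this event, and all sums and products below run over peripheral $v$ with $\gamma_v>0$. Let $\varphi>0$ be smooth on $(0,\infty)$, with $\varphi$ and $\varphi'$ integrable. For $\mu$ of order $\sqrt{N/M}$, integration by parts gives
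$$\sum_v\varphi(\mu\gamma_v)=(1+o(1))\frac N{2\mu}\int_0^\infty\varphi(u)\,du, \tag{S7}$$
because $\mu\to\infty$ and $N/\mu$ is at least of order $N^{2/3}$.

Fix any $w>0$ and write $a=a(w)$. Put $\mu=\sqrt{Na/(2M)}$ and $\mathcal Z(\mu)=\prod_v(1+we^{-\mu\gamma_v})$. Since $\Xi\le e^{\mu M}\mathcal Z(\mu)$, eq. (S7) gives
$$\ln\Xi\le(2+o(1))\mu M=(1+o(1))\sqrt{2aNM}.$$

For the lower bound, fix $\epsilon>0$ and let $\mu'=(1+\epsilon)\mu$. Sample $Y$ with probability $w^{|Y|}e^{-\mu'\gamma(Y)}/\mathcal Z(\mu')$, so that the vertices are included independently. Integration by parts shows that
$$\int_0^\infty\frac{u\,we^{-u}}{1+we^{-u}}\,du=a.$$
By eq. (S7), $\gamma(Y)$ then has mean $(1+o(1))M/(1+\epsilon)^2$ and variance $O(N/\mu^3)=o(M^2)$. It lies between $M/(1+\epsilon)^3$ and $M$ with probability at least $1/2$, so
$$\ln\Xi\ge\ln\mathcal Z(\mu')+\frac{\mu'M}{(1+\epsilon)^3}-\ln2=\mu M\Big[\frac1{1+\epsilon}+\frac1{(1+\epsilon)^2}+o(1)\Big].$$
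Letting $\epsilon\to0$ proves the first part of eq. (18) for every $w>0$.

The convex functions $t\mapsto\ln\Xi(we^t)/\sqrt{2NM}$ thus converge to the differentiable function $\sqrt{a(we^t)}$. Their derivatives at $t=0$ converge as well. Since $w\,\partial_w\ln\Xi=\langle|Y|\rangle_{\Omega_s}$ and $wa'(w)=\ln(1+w)$, the second part follows. ∎

### S4. Stability of the Hubs

It remains to check the conditions in eq. (3) for reversals that split the hubs. Let $S$ be a nonempty proper subset of $B$, and define $\Delta_v^S$ as in Sec. III D. Say that $v$ *straddles* $S$ if it has neighbors both inside and outside $S$, and let $k(S)$ count such vertices. On $\Omega_s$, only straddling vertices can have $\Delta_v^S\ne0$.

Every $S'\subseteq V$ with $S'\cap B=S$ has $2x(\partial S')\ge\sum_v\Delta_v^S$. So $x\in\Omega_s$ belongs to $W_s$ provided that this sum is positive for every $S$.

Under the uniform distribution on $\Omega_s$, the bond patterns at different peripheral vertices are independent given $Y$. Suppose that $v$ has $j$ neighbors in $S$, where $0<j<d$. If $v$ is tied, $\Delta_v^S$ has mean $-\kappa_j$, where $\kappa_j=\mathbb E[\,|\ell^S|\mid\ell=0]$. This is positive because some pattern with $\ell=0$ has $\ell^S\ne0$.

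For independent signs, $|\ell|-|\ell^S|$ has mean zero and is unchanged when all signs are reversed. The mean of $\Delta_v^S$ at an untied vertex is therefore $p\kappa_j/(1-p)$. A vertex that is tied with probability $q$ thus contributes $\kappa_j(p-q)/(1-p)$ on average.

Fix $q_0$ with $p/(1+p)<q_0<p$. Let $\phi_1$ and $\phi_0$ be the means of $e^{-t\Delta_v^S}$ at a tied and an untied vertex. We can choose $t,c_0>0$, depending only on $d$, so that for every $j$,
$$\phi_0\le1\le\phi_1,\qquad(1-q_0)\phi_0+q_0\phi_1\le e^{-c_0}.$$

Given $Y$, the probability that $\sum_v\Delta_v^S\le0$ is at most the product of these factors over the straddling vertices. This product is increasing in $Y$. By eq. (17), $Y$ is obtained by including each $v$ with $\gamma_v>0$ independently with probability $2p/(1+p)$, and then conditioning on the decreasing event $\gamma(Y)<M$. By Harris' inequality [20], removing this conditioning can only increase the mean of the product.

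We now average over the $\gamma_i$, paying a factor of 2 to remove the condition $M>0$. Each vertex is then tied independently with probability $2\theta_Np/(1+p)$, which is below $q_0$ for large $N$. The averaged probability of failure at $S$ is therefore at most $2e^{-c_0k(S)}$.

To sum over $S$, replace each peripheral vertex by a path through its $d$ neighbors. This gives a multigraph on $B$ in which the cut at $S$ has size between $k(S)$ and $d\,k(S)$. Its minimum cut $\lambda$ is at least $C_d\ln N$. By the Karger-Stein bound [21], for each integer $r\ge1$ at most $|B|^{2r}$ cuts have size at most $r\lambda$. A set $S$ and its complement give the same condition, and $|B|\le dN$. Hence
$$\mathbb E\Big[1-\frac{|W_s|}{|\Omega_s|}\Big]\le2\sum_{r\ge1}|B|^{2r+2}e^{-c_0r\lambda/d}\le N^{-2}$$
once $C_d$ is large enough. Markov's inequality gives $|W_s|\ge(1-1/N)|\Omega_s|$ with probability at least $1-1/N$. ∎
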